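# Linear Partitions from the Monodromy of Exponential Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite webs on the quadratically framed pair of pants have been matched with torus fixed points of $\mathrm{Hilb}^n(\mathbb C^2)$ by a prescription that was checked in examples and that removes obstructed webs by hand. It has remained open whether the index defined by non-abelianization gives the same count. We prove that it does, for all $n$ and for coverings of every degree $K\ge2$. We record solitons by their homotopy classes on the mirror curve, and show that in charge ${\rm D4}+n\,{\rm D0}$ there is exactly one class of non-zero degeneracy for each partition of $n$. This class traces the rim of the Young diagram and has degeneracy one. The proof finds the monodromy of the non-abelian connection in closed form and reads off the D4-brane spectrum from its resolvent.

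## 1 Introduction and summary

Spectral networks [2] extract BPS degeneracies from a branched covering of Riemann surfaces. Their walls are geodesics of the kind first studied in [3], decorated with soliton paths on the covering curve. The degeneracies of the solitons are fixed by the flatness of a parallel transport, called non-abelianization. Exponential networks [4] are the version for mirror curves of toric Calabi-Yau threefolds, and their non-abelianization was set up in [5]. Because the differential is logarithmic, a single junction can emit infinitely many walls, which makes all-order statements difficult.

The simplest example is the pair of pants mirror to $\mathbb C^3$. Its tower of D0-branes was found in [5] and its solitons were studied further in [6]. Relations between exponential networks and $q$-difference equations were developed in [7, 8, 9]. The network also has a wall that runs into the puncture $x=0$. After a cutoff at a point $x_0$, this wall represents a non-compact D4-brane [4]. The ADHM construction then predicts that the index of ${\rm D4}+n\,{\rm D0}$ is the Euler characteristic of $\mathrm{Hilb}^n(\mathbb C^2)$, which is the number $N_n$ of partitions of $n$ [10].

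Banerjee, Romo, Senghaas and Walcher [1] gave rules that attach a finite web to a partition in quadratic framing. They left two problems open. First, the rules are established through examples, and the authors do not claim a proof for general $n$. Second, the network contains further webs, which they exclude because the lifts bound holomorphic disks. These webs still enter the wall-crossing formula. Section 5.3 of [1] proposes that they cancel against "ghost webs", with evidence for $n=3$ and in part for $n=4$. We know of no later work that settles either point.

In this paper we prove a correspondence for all $n$, together with the cancellation. We consider the coverings
$$
x=u^{K-1}(u-1),\qquad u\in\Sigma=\mathbb C\setminus\{0,1\},\qquad K\ge2 . \tag{1.1}
$$
With $y=-u$, the case $K=2$ is the curve $x=y+y^2$ of [1]. Up to $y\to1/y$ and a sign of $x$, (1.1) covers all framings that have a branch point. We denote the branch point by $x_b$.

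The group $\Pi=\pi_1(\Sigma)$ is free on a counter-clockwise loop $a$ around $u=1$ and a clockwise loop $b$ around $u=0$. Suppose that a partition $\lambda$ has $l_k$ parts equal to $m_1+\dots+m_k$, for $k=1,\dots,r$. Its *rim word* is
$$
g_\lambda=b^{-(l_1+\dots+l_r)}\;a^{m_1}b^{l_1}\cdots a^{m_r}b^{l_r}\;a^{-(m_1+\dots+m_r)}. \tag{1.2}
$$
Let $f$ be the path on $\Sigma$ that represents the bare D4-brane, and let $\vartheta_{\rm D4}$ be its phase at the cutoff. A phase is *generic* if it avoids a countable set described in section 3.2.

**Theorem.** *Let $K\ge2$ and $n\ge0$. Let the cutoff be $x_0=x_be^{-t_0}$, with $\operatorname{Re}t_0>0$ and $-\pi/2<\vartheta_{\rm D4}<0$. Assume that the phase of ${\rm D4}+n\,{\rm D0}$ is generic, and that*
$$
\operatorname{Im}t_0>-2\pi\qquad\text{or}\qquad \operatorname{Re}t_0>2\pi(K-1)\,n\tan|\vartheta_{\rm D4}| . \tag{1.3}
$$
*Then the degeneracies $\mu(p)$ of the homotopy classes $p$ of charge ${\rm D4}+n\,{\rm D0}$ that arrive at $x_0$ satisfy*
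$$
\sum_p\mu(p)\,p=\sum_{|\lambda|=n}g_\lambda\,f . \tag{1.4}
$$

The first alternative in (1.3) covers all $n$ at once. The second covers, for each $n$, the decompactification $x_0\to0$ at fixed $\vartheta_{\rm D4}$. The elements $g_\lambda$ are distinct, so the theorem has three consequences.

* Torus fixed points of $\mathrm{Hilb}^n(\mathbb C^2)$ are in canonical bijection with the homotopy classes of non-zero degeneracy. Each fixed point is realized by a calibrated finite web.
* In every other homotopy class, the weights of the finite webs add up to zero.
* The index is independent of the framing, and $\sum_n\Omega({\rm D4}+n\,{\rm D0})\,q^n=\prod_{k\ge1}(1-q^k)^{-1}$.

The proof has two ingredients. The first is to keep homotopy classes where one usually passes to homology. This possibility is already present in [2, §10], and non-commutative coefficients appear in [11, 12]. The second is a triangular factorization of the transport from $x=0$ to $x=\infty$, which determines the monodromy without any enumeration of webs. The factorization argument is modelled on root subgroup factorization in loop groups [13]. We were also guided by the Stokes theory of $q$-difference equations [14] and by the $q$-series Stokes matrices of [15], but use no results from these works.

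Section 2 recalls the fixed points and encodes them in words. Section 3 sets up the soliton count, reduces the theorem to small phases, and illustrates it for $n\le3$. Section 4 contains the computation for all $n$. Section 5 compares the result with [1] and lists what remains open.

## 2 Recapitulation of fixed points

### 2.1 Young diagrams as words

The torus fixed points of $\mathrm{Hilb}^n(\mathbb C^2)$ are the monomial ideals of colength $n$ in $\mathbb C[z_1,z_2]$ [10]. In the notation of (1.2), the ideal of $\lambda$ has generators
$$
\phi_k=z_1^{m_1+\dots+m_k}z_2^{l_{k+1}+\dots+l_r},\qquad k=0,\dots,r,
$$
and relations $z_1^{m_k}\phi_{k-1}=z_2^{l_k}\phi_k$. The word (1.2) is reduced in $\Pi$, and its inner exponents are those of these relations. In particular, $g_\lambda$ determines $\lambda$.

We will use the Heisenberg quotient of $\Pi$, in which $ab=q\,ba$ with $q$ central. The image of $g\in\Pi$ has the normal form $q^{n(g)}b^{l(g)}a^{m(g)}$. We call $(m,l)$ the *bidegree* of $g$, and $n(g)$ its *area*. The bidegree is additive, and
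$$
n(gg')=n(g)+n(g')+m(g)\,l(g'). \tag{2.1}
$$
The commutator subgroup consists of the elements of bidegree $(0,0)$.

### 2.2 A Green function

Take a word with $m$ letters $a$ and $l$ letters $b$, and no inverses. Let each $b$ contribute a part equal to the number of $a$'s on its left. This is the classical bijection with the partitions that fit in an $l\times m$ rectangle, and the area of the word is $|\lambda|$.

The sum of all such words is $P=(1-a-b)^{-1}$. Its component $P_{m,l}$ of bidegree $(m,l)$ therefore satisfies
$$
b^{-l}P_{m,l}\,a^{-m}=\sum_{\lambda\subset l\times m}g_\lambda . \tag{2.2}
$$
This is the form in which partitions will come out of the network.

## 3 Soliton counting with homotopy classes

### 3.1 Geometry of the framed pair of pants

The covering (1.1) is ramified at $u_b=(K-1)/K$, over $x_b=-u_b^{K-1}/K$. If $u$ and $zu$, with $z\ne1$, lie over the same $x$, then
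$$
u=\frac{z^{K-1}-1}{z^K-1}. \tag{3.1}
$$
For $z>0$ this forces $0<u<1$, and hence $x\in[x_b,0)$.

We slit the $x$-plane along the negative axis. By (3.1), the values of $\log u$ above a point of the slit plane have distinct imaginary parts. We label them $\eta_j$, $j\in\mathbb Z$, in order of increasing imaginary part, with $\eta_0$ real for $x>0$. Then $\eta_{j+K}=\eta_j+2\pi i$, and $\eta_j\sim(\log x+2\pi ij)/K$ for large $x$.

The sheets of $\Sigma$ are labelled by $j\bmod K$, with representatives $1,\dots,K$. As $x\to0$, we have $u\to1$ on sheet $K$ and $u\to0$ on the other, *small*, sheets. Sheet $K$ meets sheet $K-1$ when $x_b$ is approached from above, and sheet $1$ when it is approached from below.

**Paths.** Consider the rational span of homotopy classes of paths in $\Sigma\setminus\{u_b\}$ between points above $x$. We set a small loop around $u_b$ equal to $-1$, which is the usual twisting of [2]. Up to sign, a basis is given by homotopy classes in $\Sigma$. The product is concatenation from left to right, and is zero if the ends do not match.

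Over the slit plane this algebra consists of $K\times K$ matrices over $\mathbb Q\Pi$. To fix the matrix units, let $E_{j,j+1}$ for $j\le K-2$ be the lift of a small counter-clockwise circle around $x=0$. Let $E_{K-1,K}$ be the short path through $u_b$, taken above the slit. The lifts of a small and of a large counter-clockwise circle then add up to
$$
\begin{aligned}
A_0&=\sum_{j\le K-2}E_{j,j+1}+b^{-1}E_{K-1,1}+aE_{KK},\\
A_\infty&=\sum_{j\le K-2}E_{j,j+1}+aE_{K-1,K}-b^{-1}E_{K1}.
\end{aligned} \tag{3.2}
$$
The first line fixes the signs of $a$ and $b$, which do not affect elements of bidegree $(0,0)$. The second fixes the sign of $E_{K-1,K}$. It says that the monodromy $A_\infty A_0^{-1}$ around $x_b$ is $E_{K-1,K}-E_{K,K-1}$ on the colliding sheets.

A path along which $\eta_j$ continues to $\eta_k$ has *degree* $d=k-j$. From (3.2) we read off the degree, and the winding number of the projection around $x=0$:
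$$
\begin{aligned}
d(gE_{jk})&=k-j-K\,l(g),\\
\operatorname{wind}(gE_{jk})&=m(g)-(K-1)\,l(g)+\min(k,K-1)-\min(j,K-1).
\end{aligned} \tag{3.3}
$$
Note that $A_\infty$ is homogeneous of degree one.

**Central charges.** A *soliton path* is a path $p$ of winding number zero. For such a path we put
$$
s(p)=\int_pd\log u,\qquad Z(p)=-\frac1{4\pi^2}\int_p\log u\;d\log x .
$$
Both are additive and independent of the initial branch of the logarithm. The *type* of $p$ consists of its two sheets and $s(p)$, and is the label of a wall in [1]. Its *charge* consists of its type and $Z(p)$.

A residue computation gives $Z(b^{-1}aba^{-1})=1$, so $Z$ equals the area on the commutator subgroup. This is our normalization of the D0-brane. Two paths of the same type differ by an element of that subgroup, so their central charges differ by an integer.

When the ends of $p$ are dragged along with $x$,
$$
dZ=-\frac{s}{4\pi^2}\,d\log x . \tag{3.4}
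$$
Let $D_2$ be the Bloch-Wigner function. It is bounded, and $dD_2=\log|u|\,d\arg(1-u)-\log|1-u|\,d\arg u$ [16]. For a path from $u$ to $u'$, integration by parts gives
$$
\operatorname{Im}Z=-\frac1{4\pi^2}\Bigl(\operatorname{Im}s\,\log|x|+D_2(u')-D_2(u)\Bigr). \tag{3.5}
$$
On the slit plane, $\operatorname{Im}s$ has the sign of $d$ and differs from $2\pi d/K$ by a bounded amount.

### 3.2 Finite webs and non-abelianization

Fix $\vartheta\in(-\pi,0)$. A *finite web* of phase $\vartheta$ is a finite rooted binary tree drawn in $\mathbb C^\times_x$, subject to three rules.

* Each edge carries a soliton path, such that $e^{-i\vartheta}Z$ is positive and increases towards the root.
* At a vertex, the outgoing path is a concatenation of the two incoming ones. Inner edges may have length zero, which allows for multiplicities and higher junctions.
* Each leaf is an initial segment of one of the three *primary walls*. These leave $x_b$ with $Z=0$ and carry the short path through $u_b$.

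The path at the root is the *lift* of the web, and its $|Z|$ is the *mass*. The mass is the total length in the metric $|s\,d\log x|/4\pi^2$. By (3.5), all paths on a web have $s\neq0$.

**Lemma 1.** *There are a constant $C$ and an additive function $\sigma$ of soliton paths, with $|\sigma-\operatorname{Im}s|\le C$, such that $|\sigma|\le C|Z|$ on every finite web. Webs of bounded mass stay in a compact set. Webs of sufficiently small mass are initial segments of primary walls. All these bounds are uniform in $\vartheta$.*

*Proof.* Choose a smooth function $\chi$ on $\Sigma$, with compact support, that equals $\arg u$ in a neighbourhood $V$ of $u_b$. For a path from $u$ to $u'$, put $\sigma=\operatorname{Im}s-\chi(u')+\chi(u)$. This vanishes at the start of each leaf.

The function $d\log u/d\log x=(u-1)/(Ku-K+1)$ is bounded outside $V$. Hence $|d\sigma|\le C|d\log x|$, and $d\sigma=0$ when both ends lie in $V$. When they do not, (3.1) shows that $|s|$ is bounded below by a positive constant. So $|d\sigma|\le C|dZ|$ on every edge, after enlarging $C$, and we sum over the tree.

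The same lower bound on $|s|$ bounds the length of the web in the metric $|d\log x|$, outside any small disk around $x_b$. Thus a web of bounded mass stays in a compact set. A web of small mass stays in such a disk, where the primary walls do not meet. $\square$

Webs of mass at most $\Lambda$ therefore run inside a finite graph $\mathcal G(\vartheta,\Lambda)$. It is the union, within a compact set, of the arcs $Z\in e^{i\vartheta}[0,\Lambda]$ of the finitely many charges with $|\operatorname{Im}s|\le C(\Lambda+1)$.

**Parallel transport.** A path $\wp$ in the $x$-plane that crosses an edge of this graph picks up the factor
$$
\exp\Bigl(\sum\pm\mu(p)\,p\Bigr).
$$
The sum is over the soliton paths whose arcs run along the edge. The sign is positive if $p$ flows towards the right of $\wp$. The transport $F(\wp)$ is the ordered product of these factors and of the lifts of the pieces of $\wp$.

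Put $e=E_{K,K-1}$ and $f=-E_{K-1,K}$. For small $\vartheta$, the primary walls carry $f$ along the segment $(x_b,0)$, $e$ into the upper half-plane, and $A_0^{-1}eA_0$ into the lower half-plane. All three have $\mu=1$, and flatness around $x_b$ is the identity
$$
(1+e)\,A_\infty A_0^{-1}\,(1+e)(1+f)=1 .
$$
For other $\vartheta$ the primary walls are obtained by continuity.

We call $\vartheta$ *generic* if it is not the phase of a non-zero central charge at $x_b$. Then no other wall meets $x_b$. At any other vertex, each charge has one incoming and one outgoing direction. By the Baker-Campbell-Hausdorff formula, flatness around the vertex reads
$$
\sum\mu_{\rm out}(p)\,p=\sum\mu_{\rm in}(p)\,p+(\text{iterated commutators of terms of smaller mass}) \tag{3.6}
$$
in each charge.

Order the pairs (edge, charge) by the mass at which the charge enters the edge. Then (3.6) determines all degeneracies by a finite recursion, as in the scattering diagrams of [17]. The result is compatible with increasing $\Lambda$, and expresses $\mu(p)$ as a weighted count of the finite webs with lift $p$. Passing from homotopy to homology classes respects products, and so turns this solution into that of the flatness equations of [5].

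**Cells.** Fix a point $v$ and a phase $\vartheta_*\in(-\pi,0]$, and put $\nu(p)=\operatorname{Re}\bigl(e^{-i\vartheta_*}Z(p)\bigr)\big|_v$. Consider the wall terms near $v$, omitting the three primary ones if $v=x_b$. By Lemma 1, their masses are bounded below by a positive constant, and $|s|$ is at most a constant times the mass.

By (3.4), there is then a disk around $v$ in which $\nu$ lies between half and twice the mass of every such term, for all $\vartheta$ near $\vartheta_*$. We call this disk a *cell*. Modulo terms with $\nu>\Lambda$, only finitely many walls in a cell matter. Transport inside a cell therefore converges with respect to $\nu$, and is flat.

**Lemma 2.** *Let $\wp$ be a piecewise analytic path in a cell, and work modulo a fixed bound on $\nu$.*

*(a) As $\vartheta$ tends to $\vartheta_*$ from one side, through generic phases in $(-\pi,0)$, the transport $F(\wp)$ becomes constant.*

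*(b) If $\vartheta_*\ne0$ and the ends of $\wp$ are off the graph at $\vartheta_*$, the limits from the two sides agree.*

*Proof.* (a) Central charges are analytic in $x$, and in $\sqrt{x-x_b}$ near $x_b$. So the graphs, their arcs and $\wp$ form a bounded subanalytic family. Such a one-parameter family is topologically trivial, compatibly with finitely many distinguished subsets, away from finitely many parameter values [18, Ch. 9]. The recursion only sees this topological type.

(b) For $\vartheta$ near $\vartheta_*$, the walls lie close to $\mathcal G(\vartheta_*,\Lambda)$. Multiply together all factors near a given edge of this graph. By flatness, the product is constant along the edge. Its logarithm is a combination of paths whose arcs at $\vartheta_*$ run along that edge.

From each side we thus obtain a flat assignment of factors to the edges of $\mathcal G(\vartheta_*,\Lambda)$, with the same primary data. It suffices to show that such an assignment is unique. We use the same induction on mass. At vertices other than $x_b$, (3.6) applies.

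At $x_b$, a path with $s=0$ has real $Z$, so all terms other than the primary ones have $s\ne0$. Split the flatness equation according to the values of $s$ and $Z$ at $x_b$. These values are unchanged by conjugation with primary factors and by continuation around $x_b$. The outgoing terms with given $s$ and $Z$ all leave in the same tangent direction, each type along one edge. They enter this component of the equation linearly, and its other terms are known by induction.

If no primary wall has that tangent direction, all of them are conjugated by the same factor. Otherwise, some of them are acted on by a further unipotent operator, which is triangular with respect to the type. In both cases the equation determines them. $\square$

### 3.3 The D4-brane and its chambers

We now restrict to the disk $|x|<|x_b|$, and write $x=x_be^{-t}$ with $\operatorname{Re}t>0$. On the circle $|u|=u_b$ we have $|x|\ge|x_b|$. So over the disk, $|u|>u_b$ on sheet $K$, and $|u|<u_b$ on the small sheets.

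Continue $f$ from the segment $t>0$, and let $W(t)=Z(f)$. This is the central charge of the D4-brane cut off at $t$, and $dW=s\,dt/4\pi^2$ with $W(0)=0$. On a small sheet, $|u|^{K-1}=|x|/|1-u|<K|x|$. Therefore
$$
\operatorname{Re}s\ge\frac{\operatorname{Re}t}{K-1}. \tag{3.7}
$$
By (3.1), $s$ is real only for real $t$, where it is increasing. So $\operatorname{Im}s$ has the sign of $\operatorname{Im}t$.

It follows that, along a vertical line in the $t$-plane, $\operatorname{Im}W$ is strictly increasing and vanishes on the real axis. Along the same line, $\operatorname{Re}W$ strictly decreases away from the real axis.

Any soliton path from a small sheet to sheet $K$ has the type of $f$, continued to a unique $t$ above $x$. Its central charge is $W(t)+n$ with $n\in\mathbb Z$. We denote this charge by $(t,n)$. The charge ${\rm D4}+n\,{\rm D0}$ of the theorem is $(t_0,n)$, and $\vartheta_{\rm D4}=\arg W(t_0)$. At the phase $\arg(W(t)+n)$, we write
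$$
\sum_{p\text{ of charge }(t,n)}\mu(p)\,p=\mathcal D_n(t)\,f . \tag{3.8}
$$
Here $\mathcal D_n(t)$ is a finite combination of elements of $\Pi$ of bidegree $(0,0)$ and area $n$.

In [1], the cutoff emits one additional wall of unit degeneracy, and $\Omega$ is the multiplicity with which the resulting double walls represent the charge. This multiplicity can be read off from the boundary of the cycle above $x_0$. There the emitted soliton pairs once with each arriving soliton of charge $(t_0,n)$. Hence $\Omega({\rm D4}+n\,{\rm D0})$ is the sum of the coefficients of $\mathcal D_n(t_0)$.

**Lemma 3.** *Let $-\pi/2<\vartheta<0$.*

*(a) Let $(t,n)$ and $(t',n')$ be charges over the same $x$, with central charges $Z$ and $Z'$. If $Z'$ and $Z-Z'$ lie in $e^{i\vartheta}\mathbb R_{>0}$, then*
$$
\operatorname{Im}t<-2\pi\qquad\text{and}\qquad n-n'>\frac{\operatorname{Re}t\,\cot|\vartheta|}{2\pi(K-1)} .
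$$

*(b) A finite web whose lift has charge $(t,n)$ has $n\ge0$.*

*Proof.* (a) We have $\operatorname{Im}W(t)<\operatorname{Im}W(t')<0$ and $t-t'\in2\pi i\mathbb Z$. So $\operatorname{Im}t'<0$ and $\operatorname{Im}t\le\operatorname{Im}t'-2\pi$. Consequently $\operatorname{Re}W(t')>\operatorname{Re}W(t)$, and
$$
n-n'=\operatorname{Re}(Z-Z')+\operatorname{Re}W(t')-\operatorname{Re}W(t)>|\operatorname{Im}(Z-Z')|\cot|\vartheta| .
$$
By (3.7), $|\operatorname{Im}(Z-Z')|\ge\operatorname{Re}t/\bigl(2\pi(K-1)\bigr)$.

(b) Follow the web backwards from the root. At each vertex in the disk, one incoming path again runs from a small sheet to sheet $K$, and we follow that one. By (a), $n$ can only decrease. We eventually reach $\operatorname{Re}t=0$, where $\operatorname{Re}Z\ge0$ and $\operatorname{Re}W\le W(0)=0$. $\square$

**Proposition 4.** *Under the hypotheses of the theorem, $\mathcal D_n(t)$ stays constant at generic phases as $t$ moves vertically from $t_0$ towards the real axis.*

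*Proof.* Along this segment, $|\arg W|$ decreases, so (1.3) continues to hold. The phase of $W+n$ increases strictly to zero, and its modulus is at most $|\vartheta_{\rm D4}|$.

Fix a point $t_*$ of the segment, with phase $\vartheta_*$, not necessarily generic. Suppose that $(t_*,n)$ were the charge of a product of two or more wall terms, occurring arbitrarily close to this point at phases arbitrarily close to $\vartheta_*$. One factor would run from a small sheet to sheet $K$, with $n'\ge0$ by Lemma 3(b). Lemma 3(a) would then contradict (1.3).

So no such products occur. The coefficient of this charge is therefore locally constant along its wall, and equals its coefficient in the transport along a short transversal path. By Lemma 2, that coefficient is independent of $\vartheta$ near $\vartheta_*$. $\square$

### 3.4 The first bound states and their ghosts

Before the general computation, we find the homotopy classes of some webs of [1] for $K=2$, up to sign. This subsection is an illustration and is not used in the proof.

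In the language of [1], the two flaps of the D0-brane carry $e$ and $a^{-1}b^{-1}e$. A wall $ge$ that runs clockwise around the core returns as $A_\infty\,ge\,A_\infty^{-1}=agb\,f$. If it then leaves along the lower flap, it is conjugated by $A_0$ and joins the D4-wall as $\omega f$, where
$$
\omega=b^{-1}a\,g\,ba^{-1}.
$$

**$n=1$.** The upper flap itself has $g=1$. This gives $\omega=b^{-1}aba^{-1}=g_{(1)}$.

**$n=2$.** The returning wall can instead meet the upper flap and produce a wall of type $(++)$ or $(--)$, drawn in green in [1]. This wall then meets the lower flap. The effect is to replace $g$ by $agb\cdot a^{-1}b^{-1}$ or by $a^{-1}b^{-1}\cdot agb$. On $\omega$, these two operations act as
$$
\mathsf R(\omega)=b^{-1}ab\,\omega\,a^{-1},\qquad \mathsf L(\omega)=b^{-1}\,\omega\,aba^{-1}.
$$
We find $\mathsf Rg_{(1)}=b^{-1}a^2ba^{-2}=g_{(2)}$ and $\mathsf Lg_{(1)}=b^{-2}ab^2a^{-1}=g_{(1,1)}$.

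**$n=3$.** Two green lines of the same type give $\mathsf R^2g_{(1)}=g_{(3)}$ and $\mathsf L^2g_{(1)}=g_{(1,1,1)}$. Two of different types give the obstructed webs, with classes
$$
\mathsf{LR}\,g_{(1)}=b^{-2}a^2ba^{-1}ba^{-1},\qquad \mathsf{RL}\,g_{(1)}=b^{-1}ab^{-1}ab^2a^{-2}. \tag{3.9}
$$
These are not rim words.

In the corresponding ghost webs, a single green line makes a full turn before it meets the lower flap. This conjugates its word $ab$ into $a^2ba^{-1}$ or $b^{-1}ab^2$. Hence $g=a^{-1}b^{-1}a^2ba^{-1}$ or $g=b^{-1}ab^2a^{-1}b^{-1}$, and the resulting $\omega$ are exactly the two words (3.9). The obstructed webs and their ghosts thus share their homotopy classes, in which the theorem gives total degeneracy zero.

## 4 Partitions from networks

By Proposition 4, it remains to compute the series
$$
\mathcal D=\sum_{n\ge0}\mathcal D_n
$$
in the limit $\vartheta\to0^-$, on the circle of radius $r_0=|x_0|$. In this section, transport always refers to this limit. It exists by Lemma 2(a), and is flat in every cell.

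### 4.1 Transport between the punctures

A wall term of mass at most $\Lambda$ has $|\operatorname{Im}Z|\le\Lambda|\sin\vartheta|$. So in the limit, a path only picks up factors at points where some type with $s\ne0$ has $\operatorname{Im}Z=0$.

On a circle of sufficiently large radius $r_\infty$ there are no such points, by (3.5). Its monodromy is $A_\infty$.

In the disk $|x|<|x_b|$, the possible values of $\operatorname{Im}Z$ for $s\neq 0$ are $\pm\operatorname{Im}W(t)$, differences $\operatorname{Im}W(t)-\operatorname{Im}W(t')$ with $t\ne t'$, and non-zero multiples of $\log|x|$. They vanish only on the segment $(x_b,0)$, and there only for the type of $f$ and its reverse.

Walls of these two types never meet, because both need $\operatorname{Im}Z<0$. A wall of the reverse type, followed backwards, would thus run towards $x=0$ without a junction and never reach $x_b$. So only the type of $f$ occurs. These walls flow towards the left of a counter-clockwise circle. The monodromy around the circle of radius $r_0$ is therefore
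$$
M_0=(1-\mathcal Df)A_0=A_0+\mathcal D\,a\,E_{K-1,K}. \tag{4.1}
$$

To relate the two circles we need suitable completions. For $\varphi\in\mathbb R$, let $\nu_\varphi(p)$ be $\operatorname{Re}Z(p)$ at $r_\infty e^{i\varphi}$, continued along the large circle. Let $\mathcal R_\varphi$ be the algebra of series in soliton paths that have finitely many terms below any bound on $\nu_\varphi$. By (3.4), a change of radius changes $\operatorname{Re}Z$ by an amount that is bounded uniformly in $p$. So every radius gives the same algebra.

Products in these algebras are finite sums in each coefficient. Hence they agree whenever they are defined in two of them.

**Lemma 5.** *The transport $G$ from radius $r_0$ to radius $r_\infty$, along a ray of angle $\varphi\in(-\pi,\pi)$, is independent of $\varphi$. Moreover, $G^{\pm1}\in\mathcal R_\varphi$ for all $|\varphi|\le\pi$, and*
$$
M_0\,G=G\,A_\infty . \tag{4.2}
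$$

*Proof.* Fix $\varphi_0\in[-\pi,\pi]$, and cover the radial segment at this angle by finitely many cells centred on it. They cover a thin sector, in which transport converges in $\mathcal R_{\varphi_0}$ and is flat.

For $|\varphi_0|<\pi$, the two circular sides of the sector contribute nothing. So $G$ is locally constant in $\varphi$ as a formal series, and hence constant. It lies in each $\mathcal R_{\varphi_0}$, and so does its inverse. For $\varphi_0=\pm\pi$, the circular sides contribute $M_0$ and $A_\infty$, and flatness gives (4.2). $\square$

### 4.2 Triangular factorization

Equation (4.2) alone does not fix $\mathcal D$, because it allows a rescaling of $G$ by a diagonal matrix. The missing normalization comes from the order in which walls cross a ray.

**Lemma 6.** *There is a factorization $G=G_-G_+$ in $\mathcal R_0$, such that all terms of $G_-^{\pm1}-1$ have negative degree and all terms of $G_+^{\pm1}-1$ have positive degree.*

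*Proof.* We use the positive real axis. Let $\Delta(\rho)$ be the set of types with $\operatorname{Im}Z<0$ at $x=\rho$. It is closed under concatenation and contains no type of degree zero. Split it as $\Delta^-(\rho)\sqcup\Delta^+(\rho)$ by the sign of the degree. By (3.4), $\Delta^-(\rho)$ shrinks and $\Delta^+(\rho)$ grows as $\rho$ increases.

We say that a unit $U$ is *supported* on a set of types if all terms of $U^{\pm1}-1$ belong to that set. For every $\vartheta\in(-\pi,0)$, a wall factor at $\rho$ is supported on $\Delta(\rho)$. Subdivide $[r_0,r_\infty]$ at points $\rho_k\ne1$, so that each piece lies in a cell centred on the axis.

*Step 1: one piece.* Work modulo a bound on $\nu$ in the cell, with $\vartheta$ small. The wall terms then generate a nilpotent algebra. In it, a unit supported on $\Delta(\rho)$ is uniquely a product of units supported on $\Delta^-(\rho)$ and $\Delta^+(\rho)$.

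Suppose that the transport from $\rho_k$ up to a crossing at $\rho$ is $U_-U_+$, with supports $\Delta^-(\rho_k)$ and $\Delta^+(\rho)$. The product of $U_+$ and the new wall factor is supported on $\Delta(\rho)$. Factor it, and absorb its negative part into $U_-$.

By induction, the transport along the piece is $U_-U_+$, with supports $\Delta^-(\rho_k)$ and $\Delta^+(\rho_{k+1})$. By uniqueness, these factorizations are compatible as the bound grows. So they hold in $\mathcal R_0$.

*Step 2: refactoring at $\rho\ne1$.* We claim that any unit $U\in\mathcal R_0$ supported on $\Delta(\rho)$ is a product of units of $\mathcal R_0$ supported on $\Delta^-(\rho)$ and $\Delta^+(\rho)$.

Suppose that $\rho<1$. By (3.5), the values of $|\operatorname{Im}Z|$ are discrete, and $\Delta^+(\rho)$ is a finite set of types joining distinct sheets. Among the components of $U$ in $\Delta^+(\rho)$, let $Y$ be one with the smallest $|\operatorname{Im}Z|$. Then $Y^2=0$. Multiplying $U$ on the right by $1-Y$ removes $Y$, and otherwise only changes components with larger $|\operatorname{Im}Z|$.

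After finitely many steps we are left with a unit of $\mathcal R_0$ whose non-trivial terms lie in $\Delta^-(\rho)$. The same holds for its inverse, by induction on $|\operatorname{Im}Z|$. For $\rho>1$, the set $\Delta^-(\rho)$ is finite, and we eliminate from the left.

*Step 3: joining the pieces.* Suppose that the transport from $r_0$ to $\rho_k$ is $V_-V_+$, with $V_-$ supported in negative degrees and $V_+$ on $\Delta^+(\rho_k)$. Let the next piece be $U_-U_+$. Then $V_+U_-$ is supported on $\Delta(\rho_k)$, and Step 2 refactors it. This gives the same form at $\rho_{k+1}$, and finally at $r_\infty$. $\square$

### 4.3 The mirror curve as a monodromy

**Proposition 7.** *We have*
$$
M_0\,G_-=G_-\,M_1,\qquad\text{where}\qquad M_1=A_\infty+b^{-1}E_{K-1,1}. \tag{4.3}
$$

*Proof.* Let $T(p)=A_\infty^{-1}pA_\infty$ be continuation once around the large circle. It preserves degrees, and $\nu_\varphi(Tp)=\nu_{\varphi+2\pi}(p)$.

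Put $B=A_\infty^{-1}M_0$, which is a unit of every $\mathcal R_\varphi$. By (3.3) and (4.1), the terms of $M_0$ have degrees $0$, $1$ and $2$. The only term of degree $2$ is $b^{-1}E_{K-1,1}$. So $B$ has top degree $1$, with top part $B_1=A_\infty^{-1}b^{-1}E_{K-1,1}$.

We first check convergence. Equation (4.2) says that $T(G)=BG$ and $T(G^{-1})=G^{-1}B^{-1}$. The right-hand sides lie in $\mathcal R_0$, so $G^{\pm1}\in\mathcal R_{2\pi}$. On paths of positive degree, $\partial_\varphi\nu_\varphi=\operatorname{Im}s/4\pi^2>0$, so $G_+^{\pm1}\in\mathcal R_{2\pi}$ as well. Therefore $G_-^{\pm1}$ also lies in $\mathcal R_0\cap\mathcal R_{2\pi}$. On this algebra, $T$ is a homomorphism to $\mathcal R_0$.

We may now rearrange $T(G)=BG$ inside $\mathcal R_0$:
$$
T(G_-^{-1})\,B\,G_-=T(G_+)\,G_+^{-1}.
$$
The left side has no terms of degree greater than $1$, and its part of degree $1$ is $B_1$. The right side is $1$ plus terms of positive degree. Hence both sides equal $1+B_1$. Multiplying on the left by $A_\infty T(G_-)=G_-A_\infty$ gives (4.3). $\square$

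The matrix $M_1$ is a form of the mirror curve in non-commuting variables. Indeed, let $\varepsilon$ be the $(K-1)$-st unit column. The equation $(1-M_1)\psi=\varepsilon$ reads
$$
\psi_1=\dots=\psi_{K-1}=-b\,\psi_K,\qquad (1-a-b)\,\psi_K=1 .
$$
Its solution is given by the Green function of section 2.2:
$$
\psi_K=P,\qquad\psi_{K-1}=-bP . \tag{4.4}
$$

### 4.4 Reading off the Young diagrams

We now solve the same equation a second time, using $M_0$. This requires three facts about $G_-$.

*(i) $G_-^{\pm1}$ has finitely many terms below any bound on the area.* The loop $ba^{K-1}$ has winding number zero, and its $l$-th power has area $(K-1)l(l-1)/2$. Additivity of $Z$ then gives, for any soliton path with $l=l(g)$,
$$
\nu_0(gE_{jk})=n(g)-\tfrac12(K-1)\,l^2+O(|l|+1).
$$
So $\nu_0$ is at most the area plus a constant, and we use $G_-^{\pm1}\in\mathcal R_0$.

*(ii) The bidegrees of all terms of $G_-^{\pm1}$ are bounded below.* This follows from (3.3) with $d\le0$ and winding number zero. The same formulas give more for one row and one column:

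* In row $K-1$ of $G_-^{-1}$, every term except the diagonal $1$ has $m\ge1$ and $l\ge0$.
* In column $K-1$ of $G_-$, every term has $m\ge0$ and $l\ge1$, with two exceptions of bidegree $(0,0)$. These are the diagonal $1$, and the part $\kappa$ of degree $-1$ in the entry $(K,K-1)$.

*(iii) $\kappa=1$.* Take the part of degree one in the entry $(K,1)$ of (4.3). It vanishes on the left, and equals $(\kappa-1)b^{-1}$ on the right.

Consider series in $\Pi$ whose bidegrees are bounded below, and which in each bidegree have finitely many terms below any bound on the area. They form a ring by (2.1). This ring contains $P$ and $\mathcal D$, and by (i) and (ii) it contains the entries of $G_-^{\pm1}$.

Put $\psi'=G_-\psi$, and let $\xi=G_-\varepsilon$ be column $K-1$ of $G_-$. By (4.3), $(1-M_0)\psi'=\xi$. Using (4.1), the solution is
$$
\begin{aligned}
\psi'_K&=(1-a)^{-1}\xi_K,\\
\psi'_{K-1}&=-(1-b)^{-1}\Bigl(b\,\mathcal D\,a\,(1-a)^{-1}\xi_K+b\,\xi_{K-1}+\sum_{j\le K-2}\xi_j\Bigr),\\
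\psi'_j&=\psi'_{j+1}+\xi_j\qquad(j\le K-2).
\end{aligned} \tag{4.5}
$$
By (4.4), $-bP$ is entry $K-1$ of $G_-^{-1}\psi'$. It is therefore a combination of terms
$$
h\;b^\beta\,c\;a^\alpha\;h',\qquad\alpha,\beta\ge0 .
$$
Here $h$ comes from row $K-1$ of $G_-^{-1}$, $h'$ comes from $\xi$, and $c$ is either $1$ or a term of $\mathcal D$. By (2.1), such a term has area
$$
n(h)+n(c)+n(h')+m(h)\bigl(\beta+l(h')\bigr)+\alpha\,l(h'). \tag{4.6}
$$

Fix $\Lambda$, and keep only the terms of area at most $\Lambda$. The last two summands in (4.6) are non-negative. So by (i), the elements $h$, $c$ and $h'$ range over a finite set.

Now take the component of bidegree $(m,l)$, with $m$ and $l$ large. Then $\alpha$ and $\beta$ are large, and (4.6) forces $m(h)=l(h')=0$. By (ii), $h$ is the diagonal $1$, so the term comes from $\psi'_{K-1}$. Since $\alpha\geq1$, it comes from the first summand in the second line of (4.5). Then $h'$ is $\kappa=1$, and what remains is $-b^l\,\mathcal D\,a^m$.

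Hence, modulo terms of area greater than $\Lambda$, we have $bP_{m,l-1}\equiv b^l\,\mathcal D\,a^m$. By (2.2),
$$
\mathcal D\equiv b^{-(l-1)}P_{m,l-1}\,a^{-m}=\sum_{\lambda\subset(l-1)\times m}g_\lambda .
$$
For large $m$ and $l$, the rectangle contains all partitions of weight at most $\Lambda$. Since $\Lambda$ was arbitrary,
$$
\mathcal D=\sum_\lambda g_\lambda . \tag{4.7}
$$
Together with Proposition 4, this proves the theorem. $\square$

**A check for $K=2$.** In the Heisenberg quotient, (4.3) can also be solved by a recursion. Put $X=a^{-1}b^{-1}$, so that $a^{-1}Xa=qX$, and write $(q)_k=\prod_{j\le k}(1-q^j)$. Let $\kappa_k$ and $\delta_k$ be the coefficients of $X^{-k}$ in the entries $(2,1)$ and $(1,1)$ of $G_-$. Then (4.3) gives
$$
\kappa_k=\frac{(-1)^kq^{k(k+1)}}{(q)_k},\qquad
(1-q^{k+1})\,\delta_{k+1}=q^{-k}\bigl(\delta_k-\mathcal D\,(1-q^{2k+1})\,\kappa_k\bigr),
$$
with $\delta_0=1$. It follows that
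$$
q^{k(k-1)/2}(q)_k\,\delta_k=1-\mathcal D\sum_{j<k}(-1)^jq^{j(3j+1)/2}(1-q^{2j+1}).
$$
The left side tends to zero, because $G_-\in\mathcal R_0$. By Euler's pentagonal number theorem, $\mathcal D=\prod_k(1-q^k)^{-1}$, in agreement with (4.7).

## 5 Beyond the index, and future directions

### 5.1 Partitions on the logarithmic cover

It was noticed in [1, §3.4] that the parts of a partition seem to count the D0-branes on successive sheets of the logarithmic cover. This follows from (1.2) for the classes that contribute to the index. Let $a_N=b^{-N}ab^N$ be the loop around $u=1$ on the $N$-th sheet, and put $L_k=l_k+\dots+l_r$. Then
$$
g_\lambda=a_{L_1}^{m_1}\cdots a_{L_r}^{m_r}\,a_0^{-(m_1+\dots+m_r)} .
$$
Its homology class on the cover is $\sum_{N\ge1}\lambda_N\,(a_N-a_{N-1})$, where $\lambda_1\ge\lambda_2\ge\dots$ are the parts. Each difference $a_N-a_{N-1}$ is one D0-brane. So the partitions are already separated by homology on the cover, and the $N$-th part is the number of D0-branes at level $N$.

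### 5.2 What remains open

Our correspondence is between fixed points and homotopy classes with their net degeneracies. It produces a calibrated web for every partition, but a given class may contain several webs. We have not shown that the stacking rules of [1] always produce one of them, or that it is the only one without uncancelled holomorphic disks. For the same reason, we obtain the Euler characteristic of the ghost complex suggested in [1], class by class, but not a differential on it.

We also make no claim outside the region (1.3). There Lemma 3 no longer excludes decays, and wall-crossing may change the index.

Finally, the argument of section 4.3 uses little about the curve beyond the degrees of its two monodromies. It would be natural to try it on other mirror curves of genus zero, where one may hope to find the D4-D2-D0 spectrum in the Green function of the corresponding mirror equation.
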